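\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathsf k}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Ku}{\mathsf{Ku}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\EExt}{\mathcal{E}xt}
\newcommand{\hO}{\widehat\Omega}
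\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\CH}{CH}

\title[Moduli spaces and the Abel--Jacobi map in degrees 1 and 2]{Moduli spaces and the Abel--Jacobi map for all Fano threefolds of index 2 and degree at most 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altavilla, Petkovi\'c and Rota described a moduli space of stable objects in the Kuznetsov component of a general quartic double solid or Veronese double cone $Y$. We determine this space as a scheme for every smooth $Y$. It is reduced and projective, and has two components. The Abel--Jacobi map contracts the first, a copy of $Y$, and embeds its complement. The second is the blow-up of the Abel--Jacobi image at the origin. We also prove that the Fano surface of lines of every smooth quartic double solid embeds in the intermediate Jacobian.
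\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth complex Fano threefold with $\Pic Y=\Z H$ and $-K_Y=2H$, and let $d=H^3\in\{1,\dots,5\}$. Bayer, Lahoz, Macr\`i and Stellari \cite{BLMS} constructed a Bridgeland stability condition $\sigma$ on the Kuznetsov component $\Ku(Y)=\langle\sO_Y,\sO_Y(1)\rangle^\perp$. In \cite{APR}, Altavilla, Petkovi\'c and Rota studied the moduli space $\sM_\sigma(w)$ of stable objects with Chern character
\[
w=H-\tfrac12H^2+\left(\tfrac16-\tfrac1d\right)H^3 .
\]
They found two kinds of objects. The first are the non-split extensions
\begin{equation}\label{eq:Ep}
\sO_Y(-1)[1]\xrightarrow{\ \rho\ }E_p\longrightarrow I_p\qquad(p\in Y),
\end{equation}
which form a subvariety $\sY\simeq Y$. The others, called roots, are rank one sheaves on hyperplane sections.

For $d\geq3$ the space $\sM_\sigma(w)$ is understood for every $Y$. It is a classical moduli space if $d=4,5$ \cite[Section 5]{APR}. If $d=3$, the Abel--Jacobi map $\Psi\colon\sM_\sigma(w)\to J(Y)$ identifies it with the blow-up of the theta divisor at its singular point \cite[Theorem 7.1]{BBF}.

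For $d\leq2$, the main theorem of \cite{APR} assumes that $Y$ is general, and says that $\sM_\sigma(w)$ is proper with two irreducible components. In degree 2 it is also shown there that $\Psi$ has injective differential at a general root. In this paper we remove the generality assumption, determine the scheme structure, and prove the analogue of the blow-up theorem in both remaining degrees.

\subsection*{Summary of the results}
From now on $Y$ is any smooth threefold as above with $d\leq2$. If $d=2$, then $Y$ is a double cover of $\PP^3$ ramified along a quartic surface $R$, and we put $\Sigma=R$. If $d=1$, then $Y\subset\PP(1,1,1,2,3)$ has an equation
\[
y^2=z^3+\mathsf A(x)z+\mathsf B(x),
\]
and $\Sigma$ is the possibly non-reduced curve $\{y=3z^2+\mathsf A=0\}\subset Y$.

\begin{thm}[\emph{cf.} Theorems \ref{thm:scheme} and \ref{thm:AJ}]\label{intro:1}
The space $\sM_\sigma(w)$ is a reduced projective scheme with exactly two irreducible components, $\sY\simeq Y$ and the closure $\sC$ of the locus of roots. The component $\sC$ is a local complete intersection of dimension $d+1$, and $\sY\cap\sC=\Sigma$ as schemes.
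\end{thm}

Normalize $\Psi$ so that $\Psi(E_p)=0$, and let $W\subset J(Y)$ be its image. Our main result is the following.

\begin{thm}[\emph{cf.} Theorem \ref{thm:AJ}]\label{intro:2}
The scheme-theoretic fiber $\Psi^{-1}(0)$ is $\sY$, and $\Psi$ is a closed embedding of $\sM_\sigma(w)\setminus\sY$ into $J(Y)\setminus\{0\}$. The map $\sC\to W$ is the blow-up of $W$ at $0$, with exceptional divisor $\Sigma$. Thus
\[
\sM_\sigma(w)\simeq Y\cup_\Sigma\Bl_0W .
\]
\end{thm}

The component $\sC$ need not be smooth when $Y$ is special.

\begin{proposition}[\emph{cf.} Propositions \ref{prop:sing2} and \ref{prop:sing1}]
If $d=2$, then $\sC$ is normal with isolated singularities. It is smooth if and only if $R$ contains no plane conic, degenerate ones included. If $d=1$, then $\sC$ is the space of stable maps of genus $0$ and degree $1$ to $Y$. It is normal if and only if $\mathsf A\neq0$ and no hyperplane section is a cone.
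\end{proposition}

The proof of Theorem \ref{intro:2} also applies to lines.

\begin{thm}[\emph{cf.} Theorem \ref{thm:lines}]
The Abel--Jacobi map embeds the Fano surface of lines of every smooth quartic double solid into its intermediate Jacobian.
\end{thm}

As an application of Theorem \ref{intro:2}, the germ of $W$ at $0$ determines $Y$ (Theorem \ref{thm:torelli}).

The main idea is as follows. An object of $D^b(Y)$ has a determinant line bundle on the surface $F$ of lines, and for objects of class $w$ this bundle depends only on the Abel--Jacobi invariant. For a root $E$, we prove that all sections of the bundle attached to $E(1)$ come from $H^0(E(1))$ (Proposition \ref{prop:sections}). These sections are Chow forms of curves on the support of $E$, and we recover $E$ from them. The argument works over Artinian bases, and it allows both $F$ and the support of $E$ to be singular.

\subsection*{Related work and further questions}
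The objects $E_p$, the roots, and their classification by tilt stability are due to \cite{APR}. We reprove the classification so that it covers all hyperplane sections. The model for Theorem \ref{intro:2} is \cite{BBF}.

Incidence divisors on a Fano surface were used by Clemens and Griffiths \cite{CG}, and we treat them through the determinants of Knudsen and Mumford \cite{KM}. For quartic double solids whose branch surface contains no line, the Fano surface and its Albanese variety were studied by Tikhomirov \cite{Tih81} and Welters \cite{Wel}. For a \emph{general} Veronese double cone, the embedding of $\sC\setminus\Sigma$ and the reconstruction of $Y$ from $W$ go back to Tikhomirov \cite{Tih82}; see \cite[Section 5]{APR}. The link with stable pairs in that case appears in \cite{PR}.

The use of the Serre functor to locate singular points in degree 2 is as in \cite{PPZ}, where projectivity of the moduli spaces for all classes is stated as an expectation. The recent preprint \cite{ALT} addresses projectivity for hypersurfaces and for double covers of projective space, so we claim no priority for projectivity in degree 2. Categorical Torelli theorems without generality assumptions are proved in \cite{FLZ,LRZ}.

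We do not treat singular threefolds. It would be interesting to know what replaces Theorem \ref{intro:2} when $J(Y)$ degenerates.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes conventions. Section \ref{sec:fano} treats hyperplane sections and lines. Section \ref{sec:moduli} determines the scheme structure of $\sM_\sigma(w)$, and Section \ref{sec:AJ} proves Theorem \ref{intro:2}. Section \ref{sec:cases} contains the statements specific to each degree, and Section \ref{sec:torelli} the Torelli theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability conditions}
Fix $\beta=-\frac12$ and put $\ch^\beta=e^{-\beta H}\ch$. Let $\Coh^\beta(Y)$ be the tilt of $\Coh(Y)$ at slope $\beta$. For $\alpha>0$, tilt stability on $\Coh^\beta(Y)$ is defined by the slope
\[
\nu_\alpha=\frac{H\ch_2^\beta-\frac{\alpha^2}2H^3\ch_0}{H^2\ch_1^\beta}.
\]
Semistable objects satisfy the Bogomolov inequality $(H^2\ch_1^\beta)^2\geq2(H^3\ch_0)(H\ch_2^\beta)$ \cite[Corollary 7.3.2]{BMT}. An object which is semistable for all $\alpha\gg0$ is either a torsion sheaf, or a torsion-free sheaf, or has $\sH^{-1}\neq0$ and $\sH^0$ of dimension at most one \cite[Lemma 2.7]{BMS}.

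For $0<\alpha<\frac12$, tilt $\Coh^\beta(Y)$ again at $\nu_\alpha=0$, shifting the objects whose Harder--Narasimhan slopes are $\leq0$. The intersection of the result with $\Ku(Y)$ is the heart of a stability condition $\sigma$ \cite[Theorem 6.8]{BLMS}, with central charge
\[
H^2\ch_1^\beta+i\left(H\ch_2^\beta-\tfrac{\alpha^2}2H^3\ch_0\right).
\]
Its stable objects do not depend on $\alpha$ \cite[Proposition 3.6]{PY}, and we take $\alpha=\frac13$. The class $-w$ is primitive and has phase 1. So the points of $\sM\coloneqq\sM_\sigma(w)$ are the objects $E\in\Ku(Y)$ of class $w$ with $E[1]$ in the heart, and they are all stable. We have $\chi(w,w)=-d$.

By \cite[Theorem 21.24 and Section 26]{BLM}, $\sM$ is a proper algebraic space, open in the moduli space of simple complexes on $Y$. Its completed local ring at $E$ is the quotient of a power series ring in $\dim\Ext^1(E,E)$ variables by at most $\dim\Ext^2(E,E)$ equations \cite[Theorem 3.1.1]{Lie}.

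\subsection{Determinants}\label{ss:det}
Let $K$ be a perfect complex on a noetherian scheme. If $K$ is acyclic at all associated points, it has a Cartier divisor $\Div K$, additive in triangles, with $\sO(\Div K)\simeq\det K$ \cite{KM}. For a square matrix placed in degrees $-1,0$, this is the divisor of the determinant.

Suppose instead that $K$ has rank one. If it has Tor-amplitude $[-1,0]$, the maximal minors of a local presentation define a map $K\to\det K$ compatible with base change. The image of a section $s\colon\sO\to K$ has divisor $\Div(\operatorname{cone}s)$ whenever the latter is defined. Dually, if $K$ has Tor-amplitude $[0,1]$, there is a map $\det K\to K$. Both maps are isomorphisms where $K$ is a line bundle.

Throughout, $T=\Spec\kk$, where $\kk$ is a local Artinian $\C$-algebra with residue field $\C$.

\section{Fano threefolds of index 2 and degree at most 2}\label{sec:fano}

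Put $m=8-2d$. We use coordinates $(u_1,\dots,u_5)=(x_0,x_1,x_2,z,y)$ of weights $(d_1,\dots,d_5)=(1,1,1,3-d,4-d)$, so that $\sum d_i=m+2$. Then $Y$ is defined by a form of degree $m$,
\[
G=y^2-f,\qquad f\in P\coloneqq\C[x_0,x_1,x_2,z],
\]
whose partial derivatives vanish simultaneously only at the origin. Let $\tau$ be the involution $y\mapsto-y$, and let $V=H^0(\sO_Y(1))$, a space of dimension $d+2$. If $d=1$, we write $p_0$ for the base point of $|H|$.

The scheme $\Sigma$ is cut out on $Y$ by the derivatives $\partial G/\partial u_i$ with $d_i>1$. For $d=1$ it is the ramification divisor of the triple cover $\{y=0\}\to\PP^2$. In both degrees it is a complete intersection of codimension $3-d$ in $Y$, so $H^0(\sO_\Sigma)=\C$. The forms of degree $m-2$ embed $\Sigma$ in projective space, because they embed $\operatorname{Proj}P$.

We define a vector bundle $\hO$ by the first of the exact sequences
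\begin{equation}\label{eq:euler}
0\to\sO_Y(-m)\xrightarrow{dG}\bigoplus_i\sO_Y(-d_i)\to\hO\to0,\qquad 0\to\Omega_Y\to\hO\to\sO_Y\to0 .
\end{equation}
The second is the Euler sequence. The 1-jet of $h\in V$ is a map $dh\colon\sO_Y(-1)\to\hO$ lifting $h$. It vanishes at $p$ exactly when $\{h=0\}$ is singular at $p$. This forces $p\in\Sigma$, and then $p$ determines $h$ up to a scalar.

A \emph{line} is a map $\phi\colon\PP^1\to Y$ with $\phi^*\sO_Y(1)\simeq\sO(1)$, up to reparametrization. It is \emph{special} if $V\to H^0(\sO_{\PP^1}(1))$ is not surjective. Non-special lines are embedded. Special lines exist only for $d=1$. They are the normalizations of the singular curves $\{h=h'=0\}$, which are irreducible Weierstrass cubics, so they correspond to the points of $\Sigma$.

\subsection{Hyperplane sections}

\begin{lemma}\label{lem:sections}
Every $S\in|H|$ is integral and normal, and a general $\Gamma\in|\sO_S(1)|$ is an elliptic curve in the smooth locus of $S$. Either $S$ is rational with at most rational double points and contains finitely many lines, or $S$ is a cone over an elliptic curve and its lines are the rulings. Only finitely many $S$ are cones.
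\end{lemma}

\begin{proof}
The surface $S$ is integral because $H$ generates $\Pic Y$. Take its equation as a coordinate. Four of the partial derivatives of $G$ vanish on the singular locus of $S$, so the fifth has no zero there. Hence this locus is finite, and $S$ is normal. The claim on $\Gamma$ follows from Bertini's theorem, since for $d=1$ the base scheme of $|H|$ is a reduced point.

As $\omega_S=\sO_S(-1)$, the two cases are given by the classification of normal Gorenstein surfaces with ample anticanonical class \cite{HW}. In the first case, a line has anticanonical degree one on the minimal resolution, so it cannot move. In the second, every rational curve is a ruling.

A free line has $\phi^*T_Y\simeq\sO(2)\oplus\sO^2$, so it cannot be deformed with a point fixed. Thus the rulings of a cone are not free. The non-free lines lie in a proper closed subset of $Y$ \cite[II.3.10]{Kol}, which proves the last claim.
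\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $S\in|H|$ be smooth. The monodromy group of the smooth members of $|H|$ is transitive on the roots of the lattice $K_S^\perp$, and on the $(-1)$-curves of $S$.
\end{lemma}

\begin{proof}
We may assume that $S$ belongs to a general pencil. If $d=2$, the pencil induces a Lefschetz pencil on $R$, so each singular member has one node.

If $d=1$, the branch curve of $\{y=0\}\to\PP^2$ contains no line, because hyperplane sections are normal. So the singular members correspond to simple tangent lines at general points of its components. Over such a point, the cover has one ramification point, with local form $(t,t')\mapsto(t,t'^k)$ and $k\in\{2,3\}$. The member then has a single singular point, of type $A_{k-1}$.

In both degrees we get vanishing lattices $L_i\subset K_S^\perp$ of type $A_1$ or $A_2$. The local monodromies are Coxeter elements of the Weyl groups $\mathsf W(L_i)$. Let $\mathsf G$ be the group they generate.

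Let $\widetilde Y$ be the blow-up of the base curve, and let $U$ be the complement of a smooth member $S'\neq S$. Up to homotopy, $U$ is obtained from $S$ by attaching 3-cells along the vanishing cycles. Thus $H_2(U,\Z)=H_2(S,\Z)/\sum L_i$. Since $H_1(S',\Z)=0$, this group injects into $H_2(\widetilde Y,\Z)\simeq\Z^2$. A class in $K_S^\perp$ has degree zero on $H$ and on the exceptional divisor, so it maps to zero. Hence $\sum L_i=K_S^\perp$. It follows that the $\mathsf W(L_i)$ generate the Weyl group of $K_S^\perp$, since a simply laced root system is determined by its lattice. For $d=2$ this says $\mathsf G=\mathsf W(E_7)$, and we are done.

Let $d=1$. Adding $K_S$ identifies $(-1)$-curves with roots, so we consider only roots. Call the $\mathsf G$-translates of the $L_i$ vanishing. Let $L$ be vanishing and let $b$ be a root. If $b\in L$, then $\mathsf W(L)b\subset\pm\mathsf Gb$. If $b\notin L$, then $\mathsf W(L)b\subset\mathsf Gb$. Indeed, in type $A_2$ the products of $b$ with three roots of $L$ of sum zero lie in $\{0,\pm1\}$, so a reflection in $\mathsf W(L)$ fixes $b$. Therefore $\mathsf G$ is transitive on roots up to sign, and every root lies in a vanishing lattice.

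Suppose there are two orbits, necessarily opposite. Choose roots with $a+b+c=0$, each lying in a vanishing lattice which does not contain the other two. This is possible: if some $A_2$ sublattice is not vanishing, take the triple in it, and otherwise take any triple. The reflection in $a$ sends $b$ to $-c$, so $b$ and $c$ lie in different orbits. The same holds for the other two pairs, which is absurd.
\end{proof}

\subsection{The surface of lines}\label{ss:lines}
Let $F=\overline M_{0,0}(Y,1)$ be the projective scheme of lines \cite{FP}. Let $\pi\colon\sU\to F$ be the universal line and $e\colon\sU\to Y$ the evaluation map.

Consider tuples $\phi$ of binary forms $\phi_i=\sum_{j=0}^{d_i}u_{ij}t_0^{d_i-j}t_1^j$. For a form $g$ of degree $n$ write
\[
g\circ\phi=\sum_{j=0}^ng_j\,t_0^{n-j}t_1^j .
\]
We give $u_{ij}$ the bidegree $(d_i-j,j)$, so that $g_j$ has bidegree $(n-j,j)$. Let $X=\{G_0=\dots=G_m=0\}\subset\mathbb A^{m+7}$. The tuples in $X$ with no common zero on $\PP^1$ form a $\mathrm{GL}_2$-torsor $X^\circ\to F$. The others are \emph{constant}: they have the form $\phi_i=c_il^{d_i}$, with $l$ linear and $G(c)=0$. They form a set of dimension 5.

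\begin{lemma}\label{lem:F}
The scheme $F$ is an integral local complete intersection surface, and $X$ is an integral complete intersection. A general line misses any given curve. The map $e$ is surjective, with finite fibers outside a finite set.
\end{lemma}

\begin{proof}
Each component $F'$ of $F$ has dimension at least 2, by counting equations. The hyperplane sections containing a line form a space of dimension at least $d-1$. So $F'$ is dominated by an irreducible family of pairs $(\phi,S)$, with $\phi$ a line on $S$, of dimension at least $\dim F'+d-1$. By Lemma \ref{lem:sections}, this family dominates $|H|$ and $\dim F'=2$. In particular the general line of $F'$ is not special, and it is a $(-1)$-curve on a general $S$. Lemma \ref{lem:monodromy} shows that $F$ is irreducible. It follows that $X$ is an irreducible complete intersection of dimension 6.

Fixing $\phi(1,0)\neq0$ leaves $m$ equations in $m+2$ unknowns, whose constant solutions form a curve. Thus $e$ is surjective. A general line is therefore free \cite[II.3.10]{Kol}. So $F$ and $X$ are generically smooth, hence reduced, and a general line misses a given curve \cite[II.3.7]{Kol}. If $e$ had infinite fibers over a whole curve, that curve would meet all lines.
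\end{proof}

We put
\[
\Phi=R\pi_*Le^*,\qquad\sO_F(1)=\det\Phi(\sO_Y(1)),\qquad\sL=\pi^*\sO_F(1)\otimes e^*\sO_Y(-1),
\]
and use the same notation after base change. Note that $\Phi(\sO_Y)=\sO_F$ and $\Phi(\sO_Y(-1))=0$. The fiber of $\sL$ at a pointed line is the space of linear forms vanishing at the marked point. For $h\in V$ and $g$ of degree $n$, the resultant $\Res(h,g)$ of $h\circ\phi$ and $g\circ\phi$ is a polynomial of bidegree $(n,n)$. It defines a section of $\sO_F(n)$.

\section{Construction of the moduli space}\label{sec:moduli}

\subsection{Roots}

\begin{definition}
A \emph{root} is a sheaf of pure dimension 2 and class $w$ which lies in $\Ku(Y)$. For $\varepsilon\in\{0,1\}$, a sheaf $N$ has \emph{type} $\varepsilon$ if, for some $0\neq h\in V$, the module $\Gamma_*N=\bigoplus_kH^0(N(k))$ is free over $P/(h)$ on two generators, of degrees $0$ and $\varepsilon$.
\end{definition}

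A sheaf of type $\varepsilon$ is reflexive of rank one on $S=\{h=0\}$, and satisfies $H^1(N(k))=0$ for all $k$.

\begin{lemma}\label{lem:type}
If $E$ is a root, then $E(1)$ has type $2-d$.
\end{lemma}

\begin{proof}
The sheaf $E$ is torsion-free of rank one on a hyperplane section $S=\{h=0\}$. Its restriction to a general $\Gamma$ is a line bundle of degree 0. Hence $H^1(E(k-1))\to H^1(E(k))$ is surjective for $k>0$ and injective for $k<0$. Since $E$ and $E(-1)$ are acyclic, $H^1(E(k))=0$ for all $k$. Moreover $H^0(E(k))=0$ for $k\leq0$, and $H^2(E(k))=0$ for $k\geq0$.

So $\Gamma_*E$ is a maximal Cohen--Macaulay module over the polynomial ring $P/(h)$, and is free. Its Hilbert series is $d\,t/(1-t)^3$, which gives the degrees of the generators.
\end{proof}

On a smooth $S$, Riemann--Roch and Serre duality now show that the roots are the sheaves $\sO_S(D)$ with $D\cdot K_S=0$ and $D^2=-2$, as in \cite{APR}.

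A \emph{family of type $\varepsilon$} is a $T$-flat sheaf $N$ on $Y_T$ whose closed fiber has type $\varepsilon$. It has a locally free resolution of length one. The determinant of this resolution is a form $h\in V\otimes\kk$ annihilating $N$, and we put $S=\{h=0\}\subset Y_T$. By the vanishing of $H^1$, the module $\Gamma_*N$ is flat over $\kk$ and compatible with reduction. So it is free over $(P\otimes\kk)/(h)$.

Call $s\in H^0(N)$ \emph{primitive} if it is nonzero on the closed fiber. It is then part of a basis $s_1=s,s_2$, and
\begin{equation}\label{eq:matrix}
ys_1=as_1+bs_2,\qquad ys_2=cs_1-as_2,\qquad f\equiv a^2+bc\pmod h .
\end{equation}
Indeed, $b$ is nonzero on the closed fiber because hyperplane sections are integral. The trace of $y$ then vanishes by the Cayley--Hamilton theorem and $y^2=f$.

Let $\langle\ ,\ \rangle$ be the alternating form with $\langle s_1,s_2\rangle=1$; up to a unit, it is independent of the basis. Put
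\[
\mu(s,s')=\langle ys,s'\rangle+y\langle s,s'\rangle\in\Gamma_*\sO_S .
\]
This is $\Gamma_*\sO_S$-linear in $s$, and
\begin{equation}\label{eq:mu}
\mu(s_1,s_1)=-b,\qquad\mu(s_2,s_1)=a-y .
\end{equation}
Let $Z_s=\{h=b=y+a=0\}$, a complete intersection curve flat over $T$. From \eqref{eq:matrix} and \eqref{eq:mu} we get
\begin{equation}\label{eq:ideal}
N/s\sO_S\simeq\sO_{Z_s}(-\varepsilon),\qquad\mu(-,s)\colon N\xrightarrow{\ \sim\ }I_{\tau Z_s|S}\left(\tfrac m2-\varepsilon\right).
\end{equation}

\begin{lemma}\label{lem:line1}
Let $d=\varepsilon=1$. The coefficient of $z$ in $b$ is a unit. Hence $Z_s$ is a family of non-special lines missing $p_0$. Its closed fiber is not contained in $\Sigma$.
\end{lemma}

\begin{proof}
We may assume $\kk=\C$. The forms $a$ and $b$ have degrees 3 and 2, and $a^2+bc$ contains $z^3$. This gives the first claim. If $y$ and $\partial f/\partial z$ vanished on $Z_s$, so would $a$ and $c$. Then $S=\{y^2=a^2+bc\}$ would be singular along $Z_s$.
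\end{proof}

\subsection{The stable objects}
Since $\Ext^2(I_\Delta,\sO(-1,-1))=H^0(\sO_Y)$ on $Y\times Y$, there is a universal extension
\[
\sO(-1,-1)[1]\xrightarrow{\ \rho\ }\sE\longrightarrow I_\Delta\xrightarrow{\ \epsilon\ }\sO(-1,-1)[2]
\]
with fibers $E_p$. The class $\epsilon$ generates the sheaf $\EExt^2$. So near a point of $\Delta$, the complex $\sE$ is the middle part $[\Lambda^2\sO^3\to\sO^3]$ of the Koszul complex of $\Delta$. In particular $E_p$ has Tor-amplitude $[-1,0]$. It lies in $\Ku(Y)$: the sheaves $\sO_Y(-1)$ and $I_p$ are acyclic, and $\epsilon\colon H^1(I_p(-1))\to H^3(\sO_Y(-2))$ is bijective by Serre duality.

\begin{lemma}\label{lem:minimal}
Let $A\in\Coh^\beta(Y)$ have rank $n$ and $\ch_1^\beta=H/2$, and be semistable for some $\alpha$. Then $n$ is odd, and $\nu_\alpha(A)=\theta-n\alpha^2$ for a constant $\theta$ with $n\theta\leq\frac14$. Suppose that $n\theta>0$. If $n=1$, then $A\simeq I_Z$ with $Z$ finite or empty. If $n=-1$, then $\sH^{-1}(A)\simeq\sO_Y(-1)$ and $\sH^0(A)$ has finite length.
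\end{lemma}

\begin{proof}
The first claims are the integrality of $c_1$ and the Bogomolov inequality. Since $\ch_1^\beta(A)$ is minimal, semistability means that $A$ has no nonzero subobject with $\ch_1^\beta=0$. So $A$ is semistable for all $\alpha$.

If $n=\pm1$, the integrality of $c_2$ gives $n\theta\in\frac14+\Z$, so $n\theta=\frac14$. Then $A$ has the same $\ch_{\leq2}$ as $\sO_Y$ or $\sO_Y(-1)[1]$, and we apply the description of semistable objects for $\alpha\gg0$. In the second case $\sH^{-1}(A)$ is reflexive, since $A$ has no subsheaf of dimension at most one.
\end{proof}

\begin{proposition}\label{prop:points}
The points of $\sM$ are the roots and the objects $E_p$.
\end{proposition}

\begin{proof}
We have $\ch^\beta_{\leq2}(w)=(0,H,0)$. Consider an object with these invariants and no subobject with $\ch_1^\beta=0$. If it is unstable, it has exactly two Harder--Narasimhan factors, both as in Lemma \ref{lem:minimal}.

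Let $E\in\sM$. The central charge of $E[1]$ is real. By the definition of the second tilt, there is therefore a triangle $E'\to E\to Q[-1]$, with $E'\in\Coh^\beta(Y)$ semistable for $\alpha=\frac13$ and $Q$ a sheaf of finite length.

Suppose that $E'$ is semistable for all $\alpha>\frac13$. Then it is a pure sheaf of rank one on some $S$, with $\ch_{\leq2}(E')=\ch_{\leq2}(\sO_S)$. Hence
\[
H^0(Q)\simeq H^2(E')\simeq\Hom(E',\sO_S(-1))^\vee=0,
\]
and $E$ is a root.

Otherwise, let $0\to A\to E'\to B\to0$ be the Harder--Narasimhan filtration for some $\alpha>\frac13$. The invariants of $A$ satisfy $\theta-n\alpha^2>0\geq\theta-n/9$. So $n<0$ and $n^2/9\leq n\theta\leq\frac14$, which gives $n=-1$. By Lemma \ref{lem:minimal} for $A$ and $B$, we have $\sH^{-1}(E)=\sO_Y(-1)$, $\sH^1(E)=Q$, and an extension
\[
0\to Q'\to\sH^0(E)\to I_Z\to0
\]
with $Q'$ of finite length. As $E$ and $\sO_Y(-1)$ are acyclic, $\sH^0(E)$ has no $H^0$ or $H^1$, and $H^0(Q)\simeq H^2(\sH^0(E))=0$. Thus $Q=Q'=0$ and $Z$ is a point $p$. The extension does not split, because $\sO_Y(-1)\notin\Ku(Y)$. So $E\simeq E_p$.

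Conversely, let $E$ be a root or some $E_p$. Note that $E_p$ is semistable for $\alpha=\frac12$, by \eqref{eq:Ep}. Suppose that $E$ is unstable for $\alpha=\frac13$. Its first factor $A$ has $\theta>n/9$. We have $n>0$: for a root because $A$ is a sheaf, and for $E_p$ because $\theta\leq n/4$. Lemma \ref{lem:minimal} gives $A\simeq I_Z$. But $E$ has Tor-amplitude $[-1,0]$, so $\Ext^i(\sO_Z,E)=0$ for $i\leq1$. Hence $\Hom(I_Z,E)=H^0(E)=0$, a contradiction. So $E$ is semistable of slope 0, and $E[1]$ lies in the heart of $\sigma$.
\end{proof}

\subsection{The scheme structure}
Let $\iota\colon\sE\to I_\Delta\to\sO$ be the composition.

\begin{lemma}\label{lem:conormal}
The family $\sE$ defines a closed embedding $Y\to\sM$. The ideal $\sI$ of its image $\sY$ satisfies $\sI/\sI^2\simeq\sO_\Sigma(m-2)$. The normal component of a tangent vector $\xi\in\Ext^1(E_p,E_p)$ is given by the linear form $\iota\xi\rho$, whose $1$-jet vanishes at $p$. The same holds for $T$-points $p$. For $p\in\Sigma$ we have $\dim\Ext^2(E_p,E_p)=3-d$.
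\end{lemma}

\begin{proof}
Work over an affine open subset of the parameter space $Y$, and let $Q$ be a coherent sheaf on it. By Serre duality $R\Hom(E_p,\sO_Y(-1))=0$. So there is a triangle
\[
R\Hom(\sE,\sE\otimes Q)\to R\Hom(\sE,\sO\otimes Q)\to R\Hom(\sE,\sO_\Delta\otimes Q).
\]
The second map is zero in degree 0, and $\Hom(\sE,\sO_\Delta\otimes Q)=T_Y\otimes Q$. The resulting injection $T_Y\otimes Q\to\Ext^1(\sE,\sE\otimes Q)$ is the Kodaira--Spencer map, up to sign, by naturality for $\sE\to I_\Delta$. Hence $Y\to\sM$ is unramified. It is also injective, so it is a closed embedding.

By the Koszul description, $\EExt^0(\sE,\sO)=\sO$, the map $\rho$ identifies $\EExt^1(\sE,\sO)$ with $I_\Delta(1,1)$, and $\EExt^1(\sE,-)$ is right exact. So in degree 1 the second map of the triangle is
\[
H^0(I_\Delta(1,1)\otimes Q)\to H^0(I_\Delta/I_\Delta^2(1,1)\otimes Q).
\]
The space $\Hom(\sI/\sI^2,Q)$ is the cokernel of the Kodaira--Spencer map, as $\sY$ is smooth. It therefore consists of the $h\in V\otimes Q(1)$ with $dh=0$ in $\hO\otimes Q(2)$. By \eqref{eq:euler}, these are given by $dh=t\,dG$, where $t\in Q(2-m)$ is annihilated by the equations of $\Sigma$. The identification is natural in $Q$, so $\sI/\sI^2\simeq\sO_\Sigma(m-2)$.

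The triangle also gives $\Ext^i(E_p,E_p)=0$ for $i\geq3$. For $p\in\Sigma$ we found $\dim\Ext^1(E_p,E_p)=4$, and the last claim follows from $\chi(w,w)=-d$.
\end{proof}

\begin{thm}\label{thm:scheme}
The space $\sM$ is reduced and has two irreducible components, $\sY$ and $\sC=\overline{\sM\setminus\sY}$. The latter is a local complete intersection of dimension $d+1$. The scheme $\sY\cap\sC$ equals $\Sigma$ and is a Cartier divisor on $\sC$.
\end{thm}

\begin{proof}
For a root, $\Ext^3(E,E)=\Hom(E,E(-2))^\vee=0$. So $\dim\Ext^1-\dim\Ext^2=d+1$, and every component of $\sM\setminus\sY$ has dimension at least $d+1$.

Consider the support morphism $\sM\setminus\sY\to|H|$. Its fiber over $S$ injects into the class group of $S$. If $S$ is rational, this group is countable, so the fiber is finite. If $S$ is one of the finitely many cones, restriction to $\Gamma$ maps the fiber injectively to $\Pic^0\Gamma$. Hence every component has dimension $d+1$ and dominates $|H|$. In particular $\sM\setminus\sY$ is a local complete intersection.

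For smooth $S$, the local-to-global spectral sequence gives $\Ext^1(E,E)=H^0(\sO_S(1))$ and $\Ext^2(E,E)=0$. Over the smooth members, the support morphism is thus the \'etale cover defined by the roots of $K_S^\perp$. By Lemma \ref{lem:monodromy}, $\sM\setminus\sY$ is integral.

Near $\sY\setminus\Sigma$ we have $\sI=\sI^2$, so $\sM=\sY$ there. At $p\in\Sigma$, Lemma \ref{lem:conormal} gives a presentation
\[
\widehat\sO_{\sM,E_p}=\C[[t_1,t_2,t_3,t]]/(tg_1,\dots,tg_{3-d}),\qquad\sI=(t),
\]
where the $g_i|_{t=0}$ generate the ideal of $\Sigma$ in $Y$. So the $g_i$ and $t$ form a regular sequence, and the ideal of relations is $(t)\cap(g_1,\dots,g_{3-d})$. The quotient by the $g_i$ has no $t$-torsion, so it is the completed local ring of $\sC$. It is reduced because $\sM\setminus\sY$ is. All claims follow.
\end{proof}

\section{The Abel--Jacobi map}\label{sec:AJ}

\subsection{Line bundles on the surface of lines}
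Write $J=J(Y)$. Since $Y$ is rationally connected, homological and algebraic equivalence agree on $\CH^2(Y)$, and $\AJ\colon\CH^2(Y)_{\hom}\to J$ is bijective \cite[Theorem 1]{BS}. We set $\Psi(E)=\AJ(c_2(E)-c_2(E_p))$.

The map $e^*\Omega_Y\to\omega_\pi$ induces $\operatorname{tr}\colon\Phi(\Omega_Y)\to\sO_F[-1]$, and hence a linear map
\[
\mathfrak j\colon H^2(Y,\Omega_Y)\to H^1(F,\sO_F).
\]
Let $\Lambda\colon\sM\to\Pic F$ be the morphism $E\mapsto\det\Phi(E)$.

\begin{lemma}\label{lem:j}
The map $\mathfrak j$ is injective. The map $\Psi$ is a morphism, and $\Lambda=j\circ\Psi$ for a homomorphism of algebraic groups $j\colon J\to\Pic F$ with finite kernel. If $d=2$, the same holds, up to translation and sign, for the Abel--Jacobi map of $F$ and the morphism $\ell\mapsto\det\Phi(\sO_\ell)$.
\end{lemma}

\begin{proof}
Pull the universal line back to a resolution $\widetilde F$ of $F$. If $\zeta\in H^{1,2}(Y)$ has $\pi_*e^*\zeta=0$, then $e^*\zeta$ comes from $H^3(\widetilde F,\C)$. So $e^*(\zeta\wedge\bar\zeta)=0$. As $e$ is surjective, the Hodge--Riemann relations give $\zeta=0$. This proves that $\mathfrak j$ is injective, and that the homomorphism $J\to\Pic\widetilde F$ induced by the universal line has finite kernel.

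Let $K^i\subset K_0(Y)$ be the filtration by codimension of support. The group $K^2$ consists of the classes with trivial rank and determinant, and $c_2\colon K^2/K^3\to\CH^2(Y)$ is an isomorphism \cite[Example 15.3.6]{Ful}. The group $K^3$ is generated by the class of a general point $p$. The bundle $\det\Phi(\C_p)$ is trivial, because $\Phi(\C_p)$ has finite support and $F$ is Cohen--Macaulay. So
\[
j(\AJ(c_2(x)))=\det\Phi(x)
\]
defines a homomorphism of abstract groups, where $x\in K^2$ has homologically trivial $c_2$. We have $\Lambda=j\circ\Psi$ on points.

Some smooth projective variety parametrizing cycles maps onto $J$, and its map to $\Pic F$ is a morphism. So the graph of $j$ is closed, and $j$ is a morphism. By Grothendieck--Riemann--Roch, its composition with $\Pic F\to\Pic\widetilde F$ is the homomorphism above, up to sign. Hence $J\to j(J)$ is finite \'etale.

The map $\Psi$ is continuous in the analytic topology, since it becomes a morphism on a resolution of $\sM$. As $\sM$ is reduced, $\Lambda$ is a morphism to $j(J)$. A continuous lift of a morphism through a finite \'etale cover is a morphism. The argument for $F$ is the same.
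\end{proof}

Let $\sG$ be a $T$-flat sheaf on $Y_T$ whose closed fiber $\sG_0$ is pure of dimension one. By Lemma \ref{lem:F} we may define the \emph{incidence divisor} $D(\sG)=\Div\Phi(\sG)$ on $F_T$. It is effective, and it does not change when $\sG$ is tensored with a line bundle on its support.

To see this, remove the finitely many lines contained in the support; this is harmless because $F_T$ is Cohen--Macaulay. For any other line, $L\phi^*\sG_0$ has finite support, which gives the second claim. Its cohomology in degree $-2$ is a torsion subsheaf of a vector bundle, hence zero. So $\Phi(\sG)$ is locally a square matrix in degrees $-1,0$, which gives the first claim.

For a complete intersection, a twist of the Koszul complex gives the Sylvester matrix. Thus
\begin{equation}\label{eq:res}
D(\sO_{\{h=g=0\}})=\dv\Res(h,g).
\end{equation}
Let $N$ be a family of type $\varepsilon$. Restricting to a general $\Gamma$ and using \eqref{eq:res}, we obtain
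\begin{equation}\label{eq:twist}
\det\Phi(N(k))\simeq\det\Phi(N)\otimes\sO_F(k).
\end{equation}
Since $N$ is a quotient of $\sO\oplus\sO(-\varepsilon)$, the rank one complex $\Phi(N)$ has Tor-amplitude $[-1,0]$. Section \ref{ss:det} gives a map
\[
\delta\colon H^0(N)\to H^0(F_T,\det\Phi(N)).
\]
On the open set of lines not contained in $S$, intersecting with $S$ defines a morphism $e_S$ to the smooth locus of $S$. It is dominant by Lemma \ref{lem:F}. On this open set, $\Phi(N)=e_S^*N$ and $\delta(s)=e_S^*s$.

For primitive $s$, the divisor of $\delta(s)$ is $D_s\coloneqq D(\sO_{Z_s})$. If $s'$ is also primitive, then \eqref{eq:ideal} exhibits $\sO_S/(\mu(s,s'))$ as an extension of $\sO_{\tau Z_{s'}}$ by a twist of $\sO_{Z_s}$. Hence
\begin{equation}\label{eq:link}
D_s+\tau^*D_{s'}=\dv\Res(h,\mu(s,s')).
\end{equation}

\subsection{Sections of the determinant}

\begin{proposition}\label{prop:sections}
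For every family $N$ of type $\varepsilon$, the map $\delta$ is bijective.
\end{proposition}

We will push the problem forward to $Y$. Regard the $u_{i0}$ as the coordinates of $Y$, and let $\sB=\bigoplus_k\sB_k$ be the polynomial $\sO_Y$-algebra on the $u_{ij}$ with $j\geq1$. Here a monomial of bidegree $(n,k)$ spans a summand $\sO_Y(-n)$ of $\sB_k$. By Lemma \ref{lem:F}, the sequence $G_1,\dots,G_m$ is regular in $\sB$. Let $\sA$ be the quotient.

The substitutions $t_0\mapsto t_0+\lambda t_1$ define an action of $\mathbb G_a$ on both algebras. Its derivation is
\[
\partial u_{ij}=(d_i-j+1)u_{i,j-1},\qquad\partial\colon\sB_k\to\sB_{k-1}(1).
\]
The open sets $\{u_i\neq0\}$ with $u_i\neq y$ cover $Y$. On such a set, $\vartheta=u_{i1}/(d_iu_{i0})$ satisfies $\partial\vartheta=1$. Writing $\sA^\partial=\ker\partial$, we thus have locally $\sA=\sA^\partial[\vartheta]$ and $\sA^\partial\simeq\sA/(\vartheta)$. In particular there are exact sequences
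\begin{equation}\label{eq:partial}
0\to\sA^\partial_k\to\sA_k\xrightarrow{\ \partial\ }\sA_{k-1}(1)\to0 .
\end{equation}

\begin{lemma}\label{lem:duality}
Put $r=4$ if $d=2$, and $r=10$ if $d=1$. For every $k$ there is a triangle
\[
\sA_k^\partial\to Re_*\sL^k\to R\HHom(\sA^\partial_{r-k},\sO_Y(-r)).
\]
\end{lemma}

\begin{proof}
The scheme $\Spec\sA$ is the quotient of $\{\phi\in X\mid\phi(1,0)\neq0\}$ by the rescaling of $t_0$, and the cone $\Spec\sA^\partial$ is its quotient by $\mathbb G_a$. The constant tuples give the zero section of the cone. The complement is the $\mathbb G_m$-torsor of $\sL$ over $\sU$. So the third term of the triangle is $R\underline\Gamma_Y(\sA^\partial)_k[1]$, where $R\underline\Gamma_Y$ is local cohomology along the zero section.

The algebra $\sA$ has $m+2$ variables and $m$ equations. So the relative dualizing complex of $\sA^\partial$ over $Y$ is $\omega[1]$, with $\omega$ generated by the $\mathbb G_a$-invariant element $\bigwedge du_{ij}/(d\vartheta\wedge\bigwedge dG_j)$. Its bidegree is
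\[
\sum_i\sum_{j=1}^{d_i}(d_i-j,j)-\sum_{j=1}^m(m-j,j)-(-1,1).
\]
This is $(1,7)-(6,10)+(1,-1)$ for $d=2$, and $(4,12)-(15,21)+(1,-1)$ for $d=1$. In both cases it equals $(-r,-r)$, so $\omega_k=\sA^\partial_{k+r}(r)$.

Apply Grothendieck duality to the finite $\sO_Y$-algebras $\sA^\partial/\sA^\partial_{>n}$ and pass to the limit over $n$. This gives $R\underline\Gamma_Y(\omega)_{-l}[1]\simeq R\HHom(\sA_l^\partial,\sO_Y)$. Now take $l=r-k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sections}]
It is enough to treat $\kk=\C$. Indeed, injectivity then lifts to $T$ by flatness, and surjectivity follows by comparing lengths. For $\kk=\C$, the map $\delta$ is injective because $e_S$ is dominant. We must show that $h^0(\det\Phi(N))\leq h^0(N)$.

\emph{Step 1: passing to $Y$.} Let
\[
K=\Phi(N(-3))\otimes\sO_F(3)=R\pi_*(Le^*N\otimes\sL^3).
\]
It has rank one, and $\det K\simeq\det\Phi(N)$ by \eqref{eq:twist}.

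By duality for the double cover, $\EExt^1(N,\sO_Y)=\HHom(N,\sO_S)(1)$ is associated with the module $\Hom_{P/(h)}(\Gamma_*N,P/(h))(1-\frac m2)$. This module is generated in degrees at most $\frac m2-1\leq2$. For any line, $L_1\phi^*N$ is the dual of $\phi^*\EExt^1(N,\sO_Y)$. So it embeds in a sum of line bundles of degree at most 2, and $L_1\phi^*N(-3)$ has no sections.

Thus $K$ has Tor-amplitude $[0,1]$. The map $\det K\to\sH^0(K)$ is generically an isomorphism, hence injective. This yields
\[
H^0(F,\det\Phi(N))\hookrightarrow H^0(Y,N\otimes^LRe_*\sL^3).
\]
By Lemma \ref{lem:duality}, it remains to prove that
\[
\Hom(\sA^\partial_{r-3},N(-r))=0\qquad\text{and}\qquad h^0(N\otimes^L\sA_3^\partial)\leq h^0(N).
\]

\emph{Step 2: the vanishing.} Put $l=r-3$. Let $\sB'\subset\sB$ be generated by the variables other than the $y_j$. Where $y\neq0$, the equations $G_j=2y_0y_j+\cdots$ eliminate the $y_j$. So $\sB'^{\partial}\to\sA^\partial$ is surjective there. As $N$ is torsion-free on $S\not\subset\{y=0\}$, it suffices to show that $\Hom(\sB'^\partial_l,N(-r))=0$.

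We use the analogue of \eqref{eq:partial} for $\sB'$. Each variable of $\sB'$ has bidegree $(n,k)$ with $n\leq k$. So $\sB'_l$ is a sum of bundles $\sO_Y(-n)$ with $n\leq l<r$, and $\Hom(\sB'_l,N(-r))=0$. Also $\Ext^1(\sB'_{l-1}(1),N(-r))=0$, because no twist of $N$ has $H^1$. The vanishing follows.

\emph{Step 3: the bound.} For $k=2,3$, the kernel of $\sB_k\to\sA_k$ is a sum of bundles $\sO_Y(-n)$ with $n\geq m-k$. For $k=2$ it is $G_1\sB_1\oplus G_2\sB_0$. For $k=3$ it is the quotient of $G_1\sB_2\oplus G_2\sB_1\oplus G_3\sB_0$ by the Koszul relation between $G_1$ and $G_2$. Since $G_2$ contains $y_1^2$, this relation just removes the summand $G_1y_1^2$.

As $m\geq4$, the tensor product of this kernel with $N(3-k)$ has no $H^0$ or $H^1$. So \eqref{eq:partial} gives
\[
H^0(N\otimes^L\sA_3^\partial)=\ker\left(\partial\colon H^0(N\otimes\sB_3)\to H^0(N(1)\otimes\sB_2)\right).
\]
Let $(s_\nu)$ be a basis of $H^0(N)$. An element of the source is $\sum s_\nu\otimes g_\nu$, with $g_\nu$ of bidegree $(0,3)$. Thus $g_\nu$ involves only the variables $u_{i,d_i}$. The image of this element is
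\[
\sum_{\nu,i}u_{i,d_i-1}\,s_\nu\otimes\frac{\partial g_\nu}{\partial u_{i,d_i}} .
\]
Suppose that it vanishes. For $d_i>1$, the factor $u_{i,d_i-1}$ is an independent variable of $\sB$, so $g_\nu$ does not involve $u_{i,d_i}$. Hence $g_\nu$ is a cubic form in the $u_{i1}$ with $d_i=1$. For these $i$, the factors $u_{i0}$ form a basis of $V$. The only relations among the products $u_{i0}s_\nu$ are $hs_\nu=0$. Taking $h$ as one of the coordinates, we see that each $g_\nu$ is a multiple of $h_1^3$. So the kernel has dimension $h^0(N)$.
\end{proof}

\subsection{Recovering a root}
For $q\in Y$, let $\sA^\partial(q)$ be the fiber of $\sA^\partial$ at $q$. Its $\operatorname{Proj}$ is $e^{-1}(q)$. Let $V_q\subset V$ be the space of forms vanishing at $q$. For $h\in V_q$, the coefficient $h_1$ is an element of $\sA^\partial(q)$.

\begin{lemma}\label{lem:power}
Let $0\neq h\in V_q$.
\begin{enumerate}
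\item If $d=1$ and $q\notin\Sigma\cup\{p_0\}$, then $h_1^4\neq0$ in $\sA^\partial(q)$.
\item If $d=2$, then $h_1^3\neq0$ in $\sA^\partial(q)$, except for at most one $h$ up to scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\vartheta$ using a linear coordinate which is nonzero at $q$. Then $\sA^\partial(q)$ is generated by $V_q$ and the $u_{ij}$ with $d_i>1$ and $j\geq1$, with relations $G_1,\dots,G_m$.

(1) Modulo $V_q$, the equations $G_1,\dots,G_4$ say that the arc
\[
(z_0+z_1t+z_2t^2,\ y_0+y_1t+y_2t^2+y_3t^3)
\]
lies modulo $t^5$ on an irreducible cubic $y^2=\varphi(z)$. This cubic is smooth at $(z_0,y_0)$. We claim that the solutions form a curve in $\mathbb A^5$.

If $y_0\neq0$, put $\psi=\sqrt\varphi$ near $z_0$. The $y_j$ are determined, and the remaining equation is
\[
\tfrac12\psi''z_2^2+\tfrac12\psi'''z_1^2z_2+\tfrac1{24}\psi''''z_1^4=0 .
\]
It is nontrivial, because the tangent line has contact at most 3 with the cubic. If $y_0=0$, then $\varphi'(z_0)\neq0$, and the equations are
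\[
z_1=0,\qquad\varphi'z_2=y_1^2,\qquad y_1y_2=0,\qquad y_2^2+2y_1y_3=\tfrac12\varphi''z_2^2 .
\]
These also define a curve, which proves the claim.

So a basis of $V_q$ and $G_1,\dots,G_4$ form a homogeneous regular sequence. In particular $h_1$ is not a zero divisor modulo $G_1,\dots,G_4$. The other two relations have degree greater than 4.

(2) If $y_0\neq0$, eliminating $y_1$ and $y_2$ leaves one cubic and one quartic relation on $V_q$. If $y_0=0$, then
\[
G_1=-f_1,\qquad G_2=y_1^2-f_2,\qquad G_3=2y_1y_2-f_3 .
\]
A cubic relation not involving $y_1,y_2$ is then divisible by the linear form $f_1$. In both cases at most one cube vanishes.
\end{proof}

\begin{lemma}\label{lem:evaluate}
Let $N$ be a family of type $1$ and $s$ a primitive section. Let $g$ be a form of degree $n$ over $\kk$ such that $\Res(h,g)$ vanishes on $D_s$. Let $q$ be a $T$-point of $Z_s$, with closed point $\bar q$. Assume that $S$ is smooth over $T$ at $\bar q$, that $e^{-1}(\bar q)$ is finite, and that $h_1^{n+1}\neq0$ in $\sA^\partial(\bar q)$. Then $g(q)=0$.
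\end{lemma}

\begin{proof}
The scheme $B=e^{-1}(q)$ is finite and flat over $T$, since $\sU$ is Cohen--Macaulay. Write its family of lines as $\phi\colon\PP^1_B\to Y_T$, with $\phi(1,0)=q$. Then $h\circ\phi=h_1t_1$, and $\Res(h,g)=\pm g(q)h_1^n$ on $B$.

The sheaf $N$ is invertible on $S$ near $q$, and $s$ vanishes at $q$. So $\phi^*s\colon\sO\to L\phi^*N$ factors as $t_1s'$ for some $s'\colon\sO\to L\phi^*N(-1)$. Since $h$ annihilates $N$, we get $h_1\phi^*s=hs'=0$. Hence $h_1\delta(s)=0$ on $B$, and therefore $g(q)h_1^{n+1}=0$ on $B$.

The ring $\sA^\partial(\bar q)$ is a one-dimensional complete intersection, so it has positive depth. Thus $h_1^{n+1}$ is nonzero on $e^{-1}(\bar q)$. It is then part of a basis of the free $\kk$-module $\sO_B$, and $g(q)=0$.
\end{proof}

\begin{proposition}\label{prop:mono}
The restriction of $\Lambda$ to $\sM\setminus\sY$ is injective on $T$-points for every $T$, and its image does not contain $0$.
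\end{proposition}

\begin{proof}
If $E$ is a root, then $h^0(\Lambda(E)\otimes\sO_F(1))=d$ by \eqref{eq:twist} and Proposition \ref{prop:sections}. On the other hand, resultants embed $\bigwedge^2V$ in $H^0(\sO_F(1))$, and $\binom{d+2}2>d$. So $\Lambda(E)\neq0$.

Let $E,E'$ be families of roots over $T$ with the same image. Put $N=E(1)$ and $N'=E'(1)$. Their determinant bundles are isomorphic. Proposition \ref{prop:sections} gives an isomorphism $\eta\colon H^0(N)\to H^0(N')$ with $\delta(s)=\delta(\eta s)$.

\emph{The supports agree.} By \eqref{eq:mu} and Lemma \ref{lem:line1}, there are primitive sections $s,s'$ such that the quadratic form $g=\mu(s,s')$ contains the coordinate of weight 2 with unit coefficient. Put $g'=\mu'(\eta s,\eta s')$. By \eqref{eq:link},
\begin{equation}\label{eq:equal}
\Res(h,g)=\lambda\Res(h',g')
\end{equation}
on $F_T$, for some $\lambda\in\kk^*$. Since $X$ is integral, this holds on $X_T$.

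In bidegree $(2,2)$, the ideal of $X$ is zero if $d=1$, and is spanned by $G_2$ if $d=2$. In the latter case $G_2$ contains $y_1^2$, whereas
\[
\Res(h,g)=g_0h_1^2-g_1h_0h_1+g_2h_0^2
\]
does not. So \eqref{eq:equal} is an identity of polynomials. Compare the coefficients of $u_{i2}$, where $d_i=2$. We find that $h^2$ is a multiple of $h'^2$, necessarily by a unit, and we may assume $h^2=h'^2$. One of $h\pm h'$ is nonzero on the closed fiber, so it is not a zero divisor. Hence $h=\pm h'$ and $S=S'$.

\emph{Degree 2.} For a basis $s_1,s_2$ of $H^0(N)$ we have $e_S^*(s_2/s_1)=e_S^*(\eta s_2/\eta s_1)$. As $e_S$ is generically \'etale, $s_2/s_1=\eta s_2/\eta s_1$ at the generic point of $S$. Both $N$ and $N'$ are isomorphic to the sheaf generated by $1$ and this rational function.

\emph{Degree 1.} Let $s$ generate $H^0(N)$, and put $Z=Z_s$, $Z'=Z_{\eta s}$. Let $g$ be one of the equations $b'$, $y+a'$ of $Z'$ in $S$. By \eqref{eq:res} and the effectivity of incidence divisors, $\Res(h,g)$ vanishes on $D(\sO_{Z'})=D_s$.

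By Lemmas \ref{lem:F}, \ref{lem:line1} and \ref{lem:power}, Lemma \ref{lem:evaluate} applies to every $T$-point of $Z\simeq\PP^1_T$ with general closed point. So $g$ vanishes on $Z$. Thus $Z\subset Z'$, and equality holds because both are flat families of lines. Now $N\simeq N'$ by \eqref{eq:ideal}.
\end{proof}

\subsection{The differential along $\Sigma$}
Since $\Lambda$ contracts $\sY$, Lemma \ref{lem:conormal} shows that its differential induces a map
\[
\mathsf n\colon\sO_\Sigma(2-m)\to H^1(\sO_F)\otimes\sO_\Sigma .
\]
From \eqref{eq:euler} and Serre duality we get an injection
\[
\kappa\colon H^2(\Omega_Y)\simeq H^2(\hO)\hookrightarrow H^3(\sO_Y(-m))=H^0(\sO_Y(m-2))^\vee .
\]

\begin{proposition}\label{prop:normal}
We have $\mathsf n=\mathfrak j\circ\mathsf n'$, where $\kappa\circ\mathsf n'$ is a nonzero multiple of the dual of the evaluation map $H^0(\sO_Y(m-2))\otimes\sO_\Sigma\to\sO_\Sigma(m-2)$. Hence $\mathsf n$ is a subbundle, and it defines a closed embedding $\Sigma\to\PP(H^1(\sO_F))$.
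\end{proposition}

\begin{proof}
Let $p\colon T\to\Sigma$ be a closed embedding, at a point over which $e$ is finite. We work on $Y_T$. Let $\xi\in\Ext^1(E_p,E_p)$ lift a generator of $\sO_\Sigma(2-m)|_T$. By Lemma \ref{lem:conormal}, the form $h=\iota\xi\rho$ is nonzero on the closed fiber, and $dh$ vanishes along $p$.

Let $\gamma$ be the class of the Euler sequence. The left square below commutes, so up to signs it extends to a morphism of triangles:
\[
\begin{tikzcd}
\sO(-1)[1]\ar[r,"\rho"]\ar[d,"dh"]&E_p\ar[r]\ar[d,"\iota\xi"]&I_p\ar[r,"\epsilon"]\ar[d,"\zeta'"]&\sO(-1)[2]\ar[d,"dh"]\\
\hO[1]\ar[r]&\sO[1]\ar[r,"\gamma"]&\Omega_Y[2]\ar[r]&\hO[2].
\end{tikzcd}
\]
The obstruction to extending $\zeta'$ to $\sO$ lies in $\Ext^3(\sO_p,\Omega_Y)\simeq p^*\Omega_Y$. This group injects into $p^*\hO$, where the obstruction becomes $dh(p)=0$. So $\zeta'$ extends to a class $\zeta\in H^2(\Omega_Y)\otimes\kk$, and $\zeta\iota=\pm\gamma\iota\xi$.

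Apply $\Phi$ and $\operatorname{tr}$ to this equality. We have $\operatorname{tr}\Phi(\gamma)=\pm1$, because $\gamma=\pm c_1(\sO_Y(1))$. Off the finitely many lines through the closed point of $p$, the map $\Phi(\iota)\colon\Phi(E_p)\to\sO$ is an isomorphism. On this open set we therefore have
\[
d\Lambda(\xi)=\Phi(\xi)=\pm\mathfrak j(\zeta).
\]
Restriction to the complement of a finite set is injective on $H^1(\sO_F)$, since $F$ is a Cohen--Macaulay surface. So $d\Lambda(\xi)=\pm\mathfrak j(\zeta)$.

The map $dh$ lifts to a split injection $\widetilde{dh}\colon\sO(-1)\to\bigoplus\sO(-d_i)$. Hence $\kappa\zeta$ maps to zero in $\Ext^3(I_p,\sO(-m))$. It thus comes from $\Ext^3(\sO_p,\sO(-m))$, which means that it is a multiple of evaluation at $p$.

On the closed fiber, $\Ext^2(I_p,\sO_Y(-m))=H^1(I_p(m-2))^\vee=0$ and $\widetilde{dh}\circ\epsilon\neq0$. So $dh\circ\epsilon\neq0$, and $\zeta\neq0$.

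The scheme $\Sigma$ has no embedded or isolated points, and we excluded only finitely many closed points. So the two factorizations found over each $T$ hold on all of $\Sigma$. That is, $\mathsf n=\mathfrak j\mathsf n'$, and $\kappa\mathsf n'$ is the dual of evaluation times a nonzero element of $H^0(\sO_\Sigma)=\C$.
\end{proof}

\begin{thm}\label{thm:AJ}
We have $\Psi^{-1}(0)=\sY$ as schemes, and $\sM\setminus\sY\to J\setminus\{0\}$ is a closed embedding. The map $\sC\to W$ is the blow-up at $0$. The projectivized tangent cone of $W$ at $0$ is $\Sigma$, embedded by the forms of degree $m-2$. Moreover, $\sM$ is projective.
\end{thm}

\begin{proof}
Recall that $\Lambda=j\Psi$. By Proposition \ref{prop:mono}, $\Psi^{-1}(0)=\sY$ as sets. The map $\sM\setminus\sY\to J\setminus\{0\}$ is then proper, injective and unramified, hence a closed embedding. By Proposition \ref{prop:normal}, the ideal of $\Psi^{-1}(0)$ maps onto $\sI/\sI^2$. So it equals $\sI$, by Nakayama's lemma.

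The fiber of $\Psi|_\sC$ over $0$ is therefore the Cartier divisor $\Sigma$, and $\Psi|_\sC$ lifts to $\sC\to\Bl_0J$. The preimage of the exceptional divisor $\PP(T_0J)$ is $\Sigma$. The composition of $\Sigma\to\PP(T_0J)$ with the linear embedding induced by $j$ is the embedding of Proposition \ref{prop:normal}. So every nonempty fiber of the proper map $\sC\to\Bl_0J$ is a reduced point, and this map is a closed embedding. As $\sC$ is integral, its image is the strict transform $\Bl_0W$.

Finally, fix $q\in Y$ and consider the determinant of the derived fiber of $E$ at $q$. Since $w$ has rank zero, this defines a line bundle on $\sM$. By the construction of $\sE$, it restricts to $\sO_Y(1)$ on $\sY$. It is thus ample on every fiber of $\Psi$. Its product with the pull-back of a sufficiently ample bundle on $J$ is ample.
\end{proof}

\section{Case-by-case description of $\sC$}\label{sec:cases}

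\subsection{Degree 2}

\begin{proposition}\label{prop:sing2}
The singular points of $\sC$ correspond bijectively to the unordered decompositions of plane sections of $R$ into two conics, possibly degenerate. They are finite in number and lie outside $\sY$. In particular $\sC$ is normal.
\end{proposition}

\begin{proof}
The variety $\sC$ is smooth along its smooth Cartier divisor $R$. A root $E$ is a singular point if and only if $\Ext^2(E,E)\neq0$. The Serre functor of $\Ku(Y)$ is $\tau^*[2]$ \cite{Kuz19}. So this means $\Hom(E,\tau^*E)\neq0$, that is, $E\simeq\tau^*E$.

By \eqref{eq:matrix}, roots on $\{h=0\}$ correspond to $\mathrm{GL}_2(\C)$-conjugacy classes of traceless matrices of quadrics with square $f$ modulo $h$. The involution changes the sign of the matrix. An isomorphism $E\simeq\tau^*E$ is thus an invertible constant matrix anticommuting with it.

Since $E$ is simple, this constant matrix is unique up to a scalar, and its square is a scalar. Diagonalizing it gives $a=0$ and $f\equiv bc$, with $b,c$ unique up to order and scalars. Conversely, such a factorization defines an invariant root.

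The K3 surface $R$ contains finitely many lines and smooth conics, so there are finitely many factorizations. Normality follows from Serre's criterion.
\end{proof}

A very general quartic containing a conic contains no line. So the absence of lines on $R$, assumed in \cite{APR}, is not by itself enough to make $\sC$ smooth.

\begin{thm}\label{thm:lines}
The Abel--Jacobi map $F\to J$ is a closed embedding.
\end{thm}

\begin{proof}
Let $Z=\{h=b=y+a=0\}$ and $Z'=\{h'=b'=y+a'=0\}$ be $T$-points of $F$ with the same image. Here $h,b,h',b'$ are linear. Choose three $T$-points of $Z$ with distinct closed points, over which $e$ is finite. Take $h$ general in the pencil spanned by $h$ and $b$. By Lemma \ref{lem:power}, at each of the three points $S=\{h=0\}$ is smooth and $h_1^3\neq0$.

The sheaf $N=I_{\tau Z|S}(1)$ is a family of type 1, with basis $s=b$ and $y-a$. We have $Z_s=Z$. By Lemma \ref{lem:j}, the divisors $D_s$ and $D(\sO_{Z'})$ are linearly equivalent. By Proposition \ref{prop:sections} they are equal.

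Adding their images under $\tau$ gives $\dv\Res(h,b)=\dv\Res(h',b')$. The ideal of $X$ has no element of bidegree $(1,1)$, so $h\wedge b$ and $h'\wedge b'$ are proportional. Thus $Z'=\{h=b=y+a'=0\}$, and $\Res(h,y+a')$ vanishes on $D_s$. By Lemma \ref{lem:evaluate}, the quadratic form $y+a'$ vanishes at our three points, hence on $Z$. So $Z=Z'$. The map $F\to J$ is therefore a proper monomorphism.
\end{proof}

\subsection{Degree 1}

\begin{proposition}\label{prop:sing1}
There is an isomorphism $F\simeq\sC$ taking the special lines to $\Sigma$. This surface is normal if and only if $\mathsf A\neq0$ and no member of $|H|$ is a cone.
\end{proposition}

\begin{proof}
A line defines a stable pair $I_\phi=[\sO_Y\to\phi_*\sO_{\PP^1}]$, which lies in $\Ku(Y)$. Let $\mathsf R=\mathbb L_{\sO_Y}(-\otimes\sO_Y(1))$ be the rotation autoequivalence of $\Ku(Y)$ \cite{Kuz19}.

A non-special line $\ell$ lies on a unique $S$, and $\mathsf RI_\phi=I_{\ell|S}(1)$ is a root. All roots arise in this way, by \eqref{eq:ideal}. If $\phi$ normalizes a curve $\Gamma$ with singular point $p$, there is a triangle $I_\Gamma\to I_\phi\to\C_p[-1]$. The Koszul complex gives $\mathbb L_{\sO_Y}(I_\Gamma(1))=\sO_Y(-1)[1]$, and $\mathbb L_{\sO_Y}(\C_p)[-1]=I_p$. So $\mathsf RI_\phi\simeq E_p$.

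This construction works in families, and gives a bijective morphism $F\to\sC$. An infinitesimal deformation of the complex $I_\phi$ determines that of the pair \cite[Theorem 2.7]{PT}. The pair determines the algebra structure of $\phi_*\sO_{\PP^1}$ generically, hence everywhere by purity. So it determines the deformation of $\phi$. Thus $F\to\sC$ is unramified, and it is an isomorphism because $\sC$ is reduced.

By Serre's criterion, $F$ is normal if and only if $H^1(\phi^*T_Y)\neq0$ for only finitely many lines. By \eqref{eq:euler}, this group is the degree 6 part of
\[
\C[t_0,t_1]/(\phi^*(\partial G/\partial u_i))_i .
\]
It is nonzero if the ideal is contained in one generated by a cubic and a quintic.

Suppose that $\{x_2=0\}$ is a cone. In suitable coordinates $G\equiv y^2-z^3-\lambda x_0^4z-\lambda'x_0^6$ modulo $x_2$. On a ruling, all partial derivatives except the quintic $\partial G/\partial x_2$ are divisible by $x_0^3$. Suppose instead that $\mathsf A=0$. The special lines are $(x,z,y)=(ct_0,t_1^2,t_1^3)$ with $\mathsf B(c)=0$, and the ideal lies in $(t_0^5,t_1^3)$. In both cases $F$ is singular along a curve.

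Now assume that neither case occurs. A non-special line has normal bundle $\sO(k)\oplus\sO(-k)$ with $k\geq0$, and it is a singular point exactly when $k\geq2$. At such a point the map $F\setminus\Sigma\to|H|$ has zero differential, since the differential is induced by a map from the normal bundle to $\sO(1)$. So these lines lie on finitely many hyperplane sections. They are finite in number by Lemma \ref{lem:sections}.

The normalization of a nodal curve $\Gamma$ is an immersion. Its normal bundle has degree 0 and embeds in $\phi^*N_{\Gamma/Y}=\sO(1)^2$, so it is a smooth point of $F$. The cuspidal curves lie over $\{\mathsf A=\mathsf B=0\}$. This set is finite: a common factor $g$, with $\mathsf B=gg'$, would make $Y$ singular along $\{y=z=g=g'=0\}$.
\end{proof}

\section{A Torelli theorem for the Abel--Jacobi image}\label{sec:torelli}

\begin{thm}\label{thm:torelli}
Let $Y,Y'$ be smooth Fano threefolds of Picard rank $1$, index $2$ and degree at most $2$. If the germs $(W,0)$ and $(W',0)$ are isomorphic, then $Y\simeq Y'$.
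\end{thm}

\begin{proof}
The dimension of the germ determines $d$. By Theorem \ref{thm:AJ}, its tangent cone determines the pair $(\Sigma,\sO_\Sigma(m-2))$. If $d=2$, the group $\Pic R$ is torsion-free. So we recover $R\subset\PP^3$, and hence $Y$.

If $d=1$, then $\omega_\Sigma=\sO_\Sigma(5)$, so we recover $\sO_\Sigma(1)$. We thus recover its section ring $P/(f,f_z)$, where $f_z=\partial f/\partial z$. An isomorphism of two such rings lifts to a graded automorphism of $P$. We may therefore assume that $(f,f_z)=(f',f'_z)$, with $f=z^3+\mathsf Az+\mathsf B$.

Then $f'_z$ is proportional to $f_z$, and $f'=\lambda f+gf_z$ with $\lambda\neq0$ and $\deg g=2$. Differentiating shows that $f_z=3z^2+\mathsf A$ divides $zg$. If $\mathsf A\neq0$, this forces $g=0$. If $\mathsf A=0$, then $g$ is a multiple of $z$, and $f'=\lambda'z^3+\lambda\mathsf B$ with $\lambda'\neq0$. In both cases $Y'\simeq Y$.
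\end{proof}

\end{document}
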